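\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cores}{cor}

\begin{document}

\title[Arithmetic lifting of nilpotent extensions]
{Arithmetic lifting of nilpotent extensions over fields with small absolute Galois group}
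\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraic extension of $\Q$ whose absolute Galois group is finitely generated, or just small. We show that every finite nilpotent extension of $k$ is a specialization of a regular extension of $k(t)$ with the same group, and that every finite split embedding problem over $k$ with nilpotent kernel has a regular solution. This proves the nilpotent case of the conjectures of Beckmann--Black and D\`ebes--Deschamps over such fields.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite group $G$ has the {\it arithmetic lifting property} over a field $k$ if every Galois extension of $k$ with group $G$ is a specialization of a $k$-regular Galois extension of $k(t)$ with group $G$. Beckmann \cite{Beck} raised the question for $k=\Q$, and Black \cite{Bl2} conjectured that the property holds for all groups over all fields.

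The corresponding notion for embedding problems is that of a {\it regular solution}. Write $G_k$ for the absolute Galois group of $k$. Given epimorphisms $\rho:G_k\to\overline G$ and $\pi:G\to\overline G$, a regular solution is a homomorphism $G_{k(t)}\to G$ which lifts $\rho$ and maps $G_{\overline k(t)}$ onto $\ker\pi$. D\`ebes and Deschamps \cite{DD} conjectured that one exists whenever $\pi$ splits. Both conjectures amount to finding a geometrically connected torsor, over an open subset of $\PP^1_k$, under a finite group which is twisted by an action of $G_k$. The twist is part of the data, and so these problems ask for more than a regular realization of the group.

Over general fields, arithmetic lifting is known for special families of groups. These include abelian and symmetric groups, groups with a generic extension, and various semidirect products, see \cite{Beck,Bl1,Bl2,Deb}. Results valid for all groups are available over {\it large} fields, that is, fields over which every smooth curve with a rational point has infinitely many. For these, regular solutions were constructed by Pop \cite{Pop}, and arithmetic lifting is due to Colliot-Th\'el\`ene \cite{CT} and Moret-Bailly \cite{MB}.

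A natural next case is that of fields $k$ for which $G_k$ is {\it small}, meaning that it has finitely many open subgroups of each index. The basic examples are the fixed fields $\overline\Q(\sigma_1,\ldots,\sigma_e)$ of finitely many elements of $G_\Q$. By a theorem of Jarden \cite[Theorem 18.6.1]{FJ}, these fields are large for all $(\sigma_1,\ldots,\sigma_e)$ outside a set of measure zero. Koenigsmann conjectured that every infinite field with small absolute Galois group is large \cite{JK}, but this is open, cf.\ \cite[\S5]{CFTY}. Towards it, Im and Larsen \cite{IL} used the Hales--Jewett theorem to find infinitely many points on certain cyclic covers of the line, over fields with finitely generated absolute Galois group.

We prove the nilpotent case of both conjectures over $\overline\Q(\sigma_1,\ldots,\sigma_e)$ for {\it every} choice of the $\sigma_i$.

\medskip
\noindent{\bf Main Theorem. }{\it Let $k$ be an algebraic extension of $\Q$ such that $G_k$ is small. Then:\\
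(1) For every finite nilpotent group $P$ with a continuous action of $G_k$, there is a geometrically connected $P$-torsor over an open neighborhood of $\infty$ in $\PP^1_k$ whose fiber at $\infty$ is trivial.\\
(2) Every finite embedding problem over $k$ with nilpotent kernel which has a solution, surjective or not, has a regular solution. In particular, this holds for split problems.\\
(3) Every finite nilpotent group has the arithmetic lifting property over $k$.}
\medskip

We do not prove that these fields are large, and the two conjectures remain open over them for general finite groups, see Remark \ref{rem:limits}. By compactness, the theorem also yields a statement over number fields, Corollary \ref{cor:nf}.

The proof, given in Section \ref{sec:construct}, follows the plan of the theorems of Scholz--Reichardt and Shafarevich \cite[Chapter 2]{Ser}, \cite[\S9.6]{NSW}, with closed points of the line playing the role of primes. We lift along a central series while keeping each decomposition group at a branch point equal to the inertia group. Two further ideas are taken from Shafarevich: shrinking a free operator group, and cancelling the interaction of a prime with its own conjugates against that of a similar prime. Over a global field, the auxiliary primes come from Chebotarev's theorem. They split in the extension built so far, and at the same time have prescribed power residue symbols. No such theorem is known over $k(t)$, and we treat the two requirements separately. The symbols are prescribed using a local global principle for the power classes of $y-b_1,\ldots,y-b_r$, Theorem \ref{thm:shifts}. It rests on the higher order Fourier analysis of multiplicative functions of Frantzikinakis--Host \cite{FH}, in the form given by Sun \cite{Sun} for number fields. The splitting is obtained afterwards, by passing to a quotient which is supplied by a Ramsey type argument, Lemma \ref{lem:ramsey}.

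\section{Preparations}\label{sec:prep}

\subsection{Notation and setup}\label{sec:notation}
Let $k$ be algebraic over $\Q$, let $F=k(t)$, and let $P$ be a finite $p$-group with a continuous action of $G_k$. Fix $c\geq1$ such that the $(c+1)$-th power of the augmentation ideal of $\F_p[P]$ is zero, and fix a power $q\geq4$ of $p$ with $q>c$. Let $L/k$ be a finite Galois extension which contains $\mu_q$ and is such that $G_L$ acts trivially on $P$. We assume that
\begin{equation}\label{eq:finite}
L^\times/L^{\times p}\ \text{ is finite,}
\end{equation}
as is the case when $G_k$ is small. Then $M:=L(\sqrt[q]{L^\times})$ is a finite Galois extension of $k$. Set
$$\Gamma=\Gal(M/k),\qquad N=\Gal(M/L),\qquad H=\Gamma/N,\qquad C=M^\times/M^{\times p}.$$
The maximal pro-$p$ quotient of $G_L$ is finitely generated by \eqref{eq:finite}, and that of $G_M$ is open in it. Hence $C$ is finite. We write $C$ additively and denote the class of $a\in M^\times$ by $[a]$. Note that $[-1]=0$. Let $C^0\leq C$ be the $\Gamma$-submodule of classes which become $p$-th powers in every completion of $M$.

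\subsubsection{Cohomology}
A finite group $Q$ with an action of $H$ is regarded as a $G_F$-group. A class in $H^1(F,Q)$ restricts to a homomorphism $G_{L(t)}\to Q$, defined up to conjugation. The class is {\it unramified} at a closed point of $\PP^1_k$ if it is trivial on inertia, and {\it trivial at} the point if it is trivial over the completion. If $A\leq Q$ is central and $H$-stable, then $H^1(F,A)$ acts on $H^1(F,Q)$ by multiplication of cocycles.

For a finite $\F_p[H]$-module $A$ put $A'=\Hom(\mu_p,A)$. Kummer theory gives $H^1(E,A)=E^\times\otimes A'$ for each field $E\supseteq L$. We shall use Faddeev's exact sequences \cite[Part I, \S9]{GMS}
\begin{equation}\label{eq:faddeev}
0\to H^i(k,A)\to H^i(F,A)\to\bigoplus_{y}H^{i-1}(k(y),A')\to0\qquad(i=1,2),
\end{equation}
where $y$ runs over the closed points of the affine line.

\subsubsection{Branch points}
Call a finite set $Z\subset M$ {\it free} if the elements $\gamma x$, for $\gamma\in\Gamma$ and $x\in Z$, are pairwise distinct. The elements $x\in Z$ then define distinct closed points of $\PP^1_k$, with completions $F_x=M((t-x))$. The polynomial
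$$f_x=\prod_{\gamma\in N}(t-\gamma x)\in L[t]$$
is a uniformizer of $F_x$. Having fixed a generator of $\mu_q$, we let $\kappa_x:G_{F_x}\to\Z/q$ be the Kummer character of $f_x$.

\subsection{Polynomial functions of sets}\label{sec:poly}
Let $\Omega$ be a finite set and $V$ an $\F_p$-vector space. A function $\alpha$ from the subsets of $\Omega$ to $V$ will be called {\it polynomial} if there are $\alpha_J\in V$ with
$$\alpha(B)=\sum_{J\subseteq B,\ 1\leq|J|\leq c}\alpha_J\qquad\text{for all }B\subseteq\Omega.$$
Thus the degree is at most $c$, and there is no constant term. The first lemma is a form of the Chevalley--Warning theorem.

\begin{lem}\label{lem:CW}
Let $\alpha$ be polynomial with values in $\F_p^r$, and let $B_1,\ldots,B_s\subseteq\Omega$ be disjoint nonempty sets, where $s>(p-1)cr$. Then $\alpha$ vanishes on some nonempty union of the $B_i$.
\end{lem}
\begin{proof}
Encode a union by a vector in $\{0,1\}^s$. The coordinates $\alpha^{(1)},\ldots,\alpha^{(r)}$ of $\alpha$ become polynomials of degree at most $c$. The product $\prod_i(1-(\alpha^{(i)})^{p-1})$ has degree less than $s$, so its alternating sum over $\{0,1\}^s$ is zero. Being nonzero at the origin, it is nonzero at a second point.
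\end{proof}

In the next lemma it is essential that the required size of $\Omega$ does not depend on $W$.

\begin{lem}\label{lem:ramsey}
Let $r\geq0$ and $e\geq 1$, and put $s=2(p-1)cr+1$. Let $\Omega$ be sufficiently large in terms of $p,q,c,r,e$, and let $\cB$ be the set of its subsets of size $qs$. Suppose we are given
\begin{enumerate}
\item[(i)] a polynomial function $\alpha$ with values in an $\F_p$-vector space $W$;
\item[(ii)] for each $B\in\cB$, a polynomial function $\tau_B$ with values in $\F_p^r$;
\item[(iii)] a coloring of $\cB$ with $e$ colors.
\end{enumerate}
Then there are a nonempty $I\subseteq\Omega$ and $\nu_B\in\F_p$, $B\in\cB$, with
$$\sum_B\nu_B=0,\qquad\sum_B\nu_B\,\alpha(B)=\alpha(I),$$
such that the sets $B$ with $\nu_B\neq0$ all have the same color and satisfy $\tau_B(I)=0$.
\end{lem}
\begin{proof}
By Ramsey's theorem we may replace $\Omega$ by a subset, still as large as we wish, on which the coloring is constant. Assume the conclusion fails. For each nonempty $I$, the vector $(\alpha(I),0)\in W\oplus\F_p$ is then outside the span of the vectors $(\alpha(B),1)$ with $\tau_B(I)=0$. Hence there are a linear form $\xi_I$ on $W$ and $b_I\in\F_p$ with
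\begin{equation}\label{eq:xi}
\xi_I(\alpha(I))=1,\qquad\xi_I(\alpha(B))=b_I\ \text{ for all }B\in\cB\text{ with }\tau_B(I)=0.
\end{equation}
Order $\Omega$ linearly. Ramsey's theorem gives a subset $\Omega'$ of size $2qs$ such that, for $I,J\subseteq\Omega'$ with $1\leq|I|\leq qs$ and $1\leq |J|\leq c$, the value $\xi_I(\alpha_J)$ depends only on the order type of the pair $(I,J)$. Divide $\Omega'$ into $2s$ consecutive blocks of size $q$. Let $B$ be the union of the first $s$ blocks and $B'$ the union of the others. By Lemma \ref{lem:CW} there is a nonempty union of blocks $I\subseteq B$ with $\tau_B(I)=\tau_{B'}(I)=0$.

Group the sets $J\not\subseteq I$ of size at most $c$ according to $J\cap I$ and to the number $j_i$ of their elements in each block outside $I$. Within a group, $\xi_I(\alpha_J)$ is constant. The group has $\prod_i\binom q{j_i}$ members, and this number is divisible by $p$ since $1\leq j_i\leq c<q$ for some $i$. So only the sets $J\subseteq I$ contribute to $\xi_I(\alpha(B))$ and to $\xi_I(\alpha(B'))$. This gives $\xi_I(\alpha(B))=\xi_I(\alpha(I))=1$ and $\xi_I(\alpha(B'))=0$, contradicting \eqref{eq:xi}.
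\end{proof}

\subsection{Free operator groups}\label{sec:free}
For $n\geq1$ and $0\leq j\leq c$, let $R_{n,j}$ be the free associative $\F_p$-algebra on the symbols $X_{h,i}$, $h\in H$, $1\leq i\leq n$, modulo the monomials of degree greater than $j$. The group $H$ acts by left translation on the first index. Let $P_{n,j}\leq R_{n,j}^\times$ be generated by the elements $1+X_{h,i}$. This is a finite $p$-group, whose exponent divides $q$ since $q>c$. For $j\geq1$ its Frattini quotient is $P_{n,1}\cong\F_p[H]^n$. The kernel $A_{n,j}$ of $P_{n,j}\to P_{n,j-1}$ is central, and $1+u\mapsto u$ identifies it with an $H$-submodule of the degree $j$ part of $R_{n,j}$. If $g_1,\ldots,g_n$ generate $P$, then $X_{h,i}\mapsto h(g_i)-1$ induces an $H$-equivariant epimorphism $P_{n,c}\to P$.

Suppose $n=m|\Omega|$, and identify $\{1,\ldots,n\}$ with $\Omega\times\{1,\ldots,m\}$. For $B\subseteq\Omega$, let $\pi_B:R_{n,j}\to R_{m,j}$ be the algebra homomorphism which sends $X_{h,(\omega,i)}$ to $X_{h,i}$ if $\omega\in B$, and to $0$ otherwise. It induces an $H$-homomorphism $P_{n,j}\to P_{m,j}$, which is onto if $B\neq\emptyset$.

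\begin{lem}\label{lem:poly}
For $g\in P_{n,j}$, the function $B\mapsto\pi_B(g)-1\in R_{m,j}$ is polynomial. So is the function $B\mapsto\pi_B|_{A_{n,j}}\in\Hom(A_{n,j},A_{m,j})$.
\end{lem}
\begin{proof}
If $J$ is the set of elements of $\Omega$ occurring in a monomial $u$, then $\pi_B(u)$ is $\pi_\Omega(u)$ for $B\supseteq J$, and is zero otherwise. Hence $\pi_B=\sum_{J\subseteq B,\,1\leq|J|\leq j}\rho_J$ on the part of positive degree, for linear maps $\rho_J$. By M\"obius inversion, each $\rho_J$ is a linear combination of the maps $\pi_B$, and so sends $A_{n,j}$ into $A_{m,j}$.
\end{proof}

\subsection{Clusters}\label{sec:clusters}
Let $T$ be the set of places $w$ of $L$ whose completion satisfies $L_w^\times\neq L_w^{\times p}$. It is $H$-stable, and it is finite by \eqref{eq:finite} and weak approximation. Its places are nonarchimedean, since $\mu_q\subset L$. Let $T_M$ be the set of places of $M$ above $T$, and normalize all absolute values so that they extend the usual ones of $\Q$. The places outside $T$ split completely in $M$. Hence a class lies in $C^0$ as soon as it is trivial at the places of $T_M$.

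Let $v\in T_M$ lie above $w$. As $L$ is dense in $L_w$, every element of $L_w$ is a $q$-th power in $M_v$. As $\mu_q\subset L_w$, an element which is not a $p$-th power has order $q$ in $L_w^\times/L_w^{\times q}$. Thus $q$ divides $[M_v:L_w]$.

Fix $0<\eps<1$ such that the binomial series $(1+u)^{1/q}$ converges on $|u|_w\leq\eps$ for all $w\in T$. We call a free set $Z$ {\it clustered} if the following holds for each $w\in T$. To the monic irreducible factors $g$ of $\prod_{b\in\Gamma Z}(t-b)$ over $L_w$ one can attach pairwise disjoint closed discs $D(z_g,r_g)\subset\overline{L_w}$, with $z_g\in L_w$ and $r_g\in|L_w^\times|$, such that all roots of $g$ lie in $D(z_g,\eps r_g)$. Subsets of clustered sets are clustered.

\begin{lem}\label{lem:cluster}
Let $Z$ be clustered.
\begin{enumerate}
\item Let $v\in T_M$ lie above $w$. If $b,b'\in\Gamma Z\subset M_v$ are not conjugate over $L_w$, then $b-b'\in M_v^{\times q}$. In particular, $[b-b']\in C^0$ whenever $b'\notin Nb$.
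\item There is $y_0\in M\setminus\Gamma Z$ with $[y_0-b]\in C^0$ for all $b\in\Gamma Z$, and with the following property. If $y\in M\setminus\Gamma Z$ generates $M$ over $k$ and is close enough to $y_0$ at the places of $T_M$, then $Z\cup\{y\}$ is clustered.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The elements $b,b'$ belong to disjoint discs, with centers $z,z'\in L_w$. Hence $b-b'=(z-z')(1+u)$ with $|u|\leq\eps$, and both factors are $q$-th powers in $M_v$.

(2) If $T$ is empty, any $y_0\notin\Gamma Z$ will do. Otherwise, by adding suitable rational numbers to a primitive element of $L/k$, choose $z_v\in L$, $v\in T_M$, such that the elements $h(z_v)$, for $h\in H$ and $v\in T_M$, are pairwise distinct and lie outside the discs of $Z$ at every $w\in T$. Choose small radii $r_v$, depending only on the residue characteristic, such that at each $w\in T$ the discs around these elements are disjoint from each other and from the old discs. By weak approximation there is $y_0\in M$ with $|y_0-z_v|_v\leq\eps r_v$ for all $v\in T_M$. The computation in (1) gives $[y_0-b]\in C^0$.

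Let $y$ generate $M$ and satisfy the same inequalities. Then $\prod_{\gamma\in\Gamma}(t-\gamma y)=\prod_{h\in H}h(f_y)$. The irreducible factors of $h(f_y)$ over $L_w$ are the images under $h$ of the minimal polynomials of $y\in M_v$ over $L_{h^{-1}w}$, where $v$ runs over the places above $h^{-1}w$. The roots of such a factor lie in $D(h(z_v),\eps r_v)$, as required.
\end{proof}

Clustered branch points give rise to no obstruction over the completions of $L$. The proof uses Harbater's patching \cite{Har}, in its rigid analytic form \cite{Liu}.

\begin{lem}\label{lem:local}
Let $Z$ be clustered, $w\in T$, and $Q$ a finite $p$-group of exponent dividing $q$. Let $\psi:G_{L_w(t)}\to Q$ be a homomorphism which is unramified outside $\Gamma Z$ and trivial at $\infty$. Then, for $x\in Z$ and $v$ above $w$, the restriction of $\psi$ to the absolute Galois group of $M_v((t-x))$ factors through $\kappa_x$.
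\end{lem}
\begin{proof}
Put $K=L_w$. Let $g_1,\ldots,g_s$ be the irreducible factors above, with discs $D_i=D(z_i,r_i)$. Each $g_i$ has degree $[M_v:K]$, a multiple of $q$. Let $\Pi$ be the Galois group of the maximal pro-$p$ extension of $K(t)$ which is unramified outside the $g_i$ and totally split at $\infty$. By Kummer theory, $\Hom(\Pi,\Z/p)$ is spanned by the classes of the $g_i$. So $\Pi$ is generated by $s$ elements.

Let $\Phi$ be the free group on $e_1,\ldots,e_s$ in the variety generated by $Q$ and $\Z/q$. It is a finite $p$-group, and each $e_i$ has order $q$. Let $D_0\subset\PP^1_K$ be the complement of the open discs $|t-z_i|<r_i$. On the circle $D_0\cap D_i$ we have $g_i=(t-z_i)^{\deg g_i}(1+u)$ with $|u|\leq\eps$, so $g_i$ is the $q$-th power of an analytic function over $K$. Thus the connected cyclic cover $Y^q=g_i$ of $D_i$ is trivial over this circle. Induce it from $\langle e_i\rangle$ to $\Phi$, and glue the results to the trivial $\Phi$-cover of $D_0$. The cover obtained is algebraic by rigid GAGA, and it is connected since the $e_i$ generate $\Phi$. It defines an epimorphism $\theta:\Pi\to\Phi$ whose local extension at $g_i$ is generated by $g_i^{1/q}$.

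The image of $(\theta,\psi):\Pi\to\Phi\times Q$ lies in the same variety and has $s$ generators, so its order is at most $|\Phi|$. Hence $\psi$ factors through $\theta$. Finally, let $g_i$ be the minimal polynomial of $x\in M_v$. By Lemma \ref{lem:cluster}(1), the value of $f_x/g_i$ at $x$ is a nonzero $q$-th power. So $f_x$ and $g_i$ define the same Kummer character over $M_v((t-x))$.
\end{proof}

\section{Power classes of shifts}\label{sec:shifts}
This section supplies the auxiliary branch points. The only properties of $M$ used here are that it is algebraic over $\Q$, that it contains $\mu_q$, and that $C$ is finite.

\subsection{Characters of a number field}
Let $E$ be a totally imaginary number field of degree $d$, with ring of integers $\cO$ and idele group $\mathbb I$. We identify $\cO$ with $\Z^d$ by means of an integral basis. A bounded function on $\cO$ is {\it aperiodic} if its sums over the $d$-dimensional arithmetic progressions in $[-X,X]^d$ are $o(X^d)$, uniformly in the progression. We use the following two results.
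\begin{itemize}
\item Hal\'asz's theorem for ideals \cite[Theorem 6.1]{LR}. Let $f$ be a completely multiplicative function on the nonzero ideals of $\cO$, with $|f|\leq1$. If $\sum_\fp(1-\operatorname{Re}(f(\fp)\Nm\fp^{-i\tau}))/\Nm\fp$ diverges for every real $\tau$, then $\sum_{\Nm\fa\leq X}f(\fa)=o(X)$.
\item Sun's theorem \cite[Theorem 1.12]{Sun}. If $f$ is an aperiodic multiplicative function on $\cO$ with $|f|\leq1$, then for every $s\geq2$ the Gowers norm $\|f\|_{U^s([1,X]^d)}$ tends to $0$ as $X\to\infty$.
\end{itemize}

Let $\lambda:E^\times\to\mu_p(\mathbb C)$ be a character, and put $\lambda(0)=0$. Say that $\lambda$ is {\it almost local} if it extends to a continuous character $\prod_v\lambda_v:\mathbb I\to\mu_p(\mathbb C)$ with $\sum_{v:\,\lambda_v\neq1}1/\Nm v<\infty$. The archimedean components of such a character are trivial. Say that $\lambda$ is {\it local} if there is such an extension with only finitely many $\lambda_v\neq1$. By weak approximation, an extension of this last kind is unique.

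\begin{lem}\label{lem:aperiodic}
If $\lambda$ is not almost local, then it is aperiodic with respect to every integral basis.
\end{lem}
\begin{proof}
Progressions with a large step have small density, and the remaining ones can be approximated using finitely many boxes and residue classes. So it suffices to show that
$$\Sigma(X):=\sum_{x\in E^\times}\lambda(x)\phi_\infty(x/X)\phi_f(x)=o(X^d),$$
where $\phi_\infty$ is the indicator function of a box in $E\otimes\R$, and $\phi_f$ is that of a residue class in $\widehat\cO$.

As $E^\times$ is closed in $\mathbb I$, the character $\lambda$ extends to a continuous unitary character $\tilde\lambda$ of $\mathbb I$. Let $S$ be a finite set of finite places containing those at which $\tilde\lambda$ ramifies and those dividing the modulus of $\phi_f$. Put $U=\prod_{v\notin S}\cO_v^\times$. At the cost of an arbitrarily small multiple of $X^d$, we may replace $\phi_\infty$ and the $S$-component $\phi_S$ of $\phi_f$ by continuous functions of compact support on $(E\otimes\R)^\times$ and on $\prod_{v\in S}E_v^\times$. Let $\phi=\phi_\infty\otimes\phi_S\otimes1_U$, and put
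$$\Theta(z)=\sum_{x\in E^\times}(\tilde\lambda\phi)(xz^{-1}).$$
This is a continuous function of compact support on $\mathbb I/E^\times U$. Sorting the elements $x$ by the part $\fa$ of $(x)$ prime to $S$, we get
$$\Sigma(X)=\sum_\fa\tilde\lambda(z_\fa)\Theta(z_\fa).$$
Here $\fa$ runs over the integral ideals prime to $S$, and $z_\fa$ is an idele which equals $X$ at infinity, equals $1$ at $S$, and generates $\fa$ elsewhere. Its norm is $|z_\fa|=X^d/\Nm\fa$.

The group $\mathbb I/E^\times U$ is the product of a compact group and $\R_{>0}$. Hence $\Theta$ is a uniform limit of finite sums of functions $\chi(z)\vartheta(|z|)$, where $\chi$ is a unitary Hecke character unramified outside $S$, and $\vartheta$ is smooth with support in a fixed compact subset of $\R_{>0}$. Only $O(X^d)$ ideals contribute. By partial summation, it is therefore enough that each function $\fa\mapsto(\tilde\lambda\chi)(\fa)$ have mean value zero.

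Suppose one of them does not. By Hal\'asz's theorem, some $\lambda'=\tilde\lambda\chi|\cdot|^{i\tau}$ satisfies
\begin{equation}\label{eq:pretend}
\sum_{\fp\notin S}\frac{1-\operatorname{Re}\lambda'(\fp)}{\Nm\fp}<\infty.
\end{equation}
The character $\lambda'$ extends $\lambda$, so $\lambda'^p$ is a unitary Hecke character. It also satisfies \eqref{eq:pretend}. Its $L$-function is then unbounded as $s\to1^+$, which forces $\lambda'^p=1$. Now \eqref{eq:pretend} says that $\lambda$ is almost local, a contradiction.
\end{proof}

Let $\ell_0,\ldots,\ell_r$ be pairwise nonproportional nonzero linear forms $\cO^2\to\cO$. Choose two further forms, with coefficients in $\Z$ and determinant $1$, which are not proportional to any $\ell_i$. Let $\square_X\subset\cO^2$ be the set on which both take values in $[-X,X]^d$.

\begin{lem}\label{lem:correlation}
Let $\cU\subseteq\cO^2$ be a residue class modulo a nonzero ideal, and let $\lambda_0,\ldots,\lambda_r:E^\times\to\mu_p(\mathbb C)$ be characters which are not all almost local. Then
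$$\sum_{u\in\cU\cap\square_X}\ \prod_{i=0}^r\lambda_i(\ell_i(u))=o(X^{2d}).$$
\end{lem}
\begin{proof}
Say $\lambda_0$ is not almost local. Choose an integer $a\geq1$ such that all $\ell_i$ map $\square_X$ into $[-aX,aX]^d$, and a prime $X'$ between $4aX$ and $8aX$. We work in $R=\cO/X'\cO$. Let $f_i$ be the restriction of $\lambda_i$ to $[-aX,aX]^d$, extended by zero to $R$. The indicator function of $\cU\cap\square_X$ is a product of functions $f_{r+1},f_{r+2}$ of the two further forms $\ell_{r+1},\ell_{r+2}$. So the sum equals $\sum_{u\in R^2}\prod_{i=0}^{r+2}f_i(\ell_i(u))$.

For large $X$, the determinant of any two of the forms is a unit of $R$. Thus $\ell_0$ maps $\ker\ell_i\leq R^2$ onto $R$ for each $i\geq1$. Replace $u$ by $u+\sum_{i\geq1}u_i$, and average over $u_i\in\ker\ell_i$. The factor $f_i$ does not depend on $u_i$, so $r+2$ applications of the Cauchy--Schwarz inequality bound the sum by $|R|^2\|f_0\|_{U^{r+2}(R)}$. Each orthant of $[-aX,aX]^d$ is the positive box for an integral basis, and the coordinate hyperplanes are negligible. Hence this norm tends to $0$, by Lemma \ref{lem:aperiodic} and Sun's theorem.
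\end{proof}

\subsection{A local global principle}

\begin{thm}\label{thm:shifts}
Let $y_0,b_1,\ldots,b_r\in M$ be distinct, and let $e_1,\ldots,e_r\in C$ satisfy $e_i\equiv[y_0-b_i]\bmod C^0$. Then there is $y\in M\setminus\{b_1,\ldots,b_r\}$ with
$$[y-b_i]=e_i\qquad(i=1,\ldots,r).$$
One can take $y$ arbitrarily close to $y_0$ at a given finite set $S$ of nonarchimedean places, and outside finitely many given proper subfields of $M$.
\end{thm}
\begin{proof}
Let $\Lambda=\Hom(C,\mu_p(\mathbb C))$. For a totally imaginary number field $E\subseteq M$, let $\Lambda_E^{\rm loc}\leq\Lambda_E\leq\Lambda$ be the subgroups of characters whose restriction to $E^\times$ is local, respectively almost local. The finite group $\Lambda_E^{\rm loc}$ decreases as $E$ grows. Fix $E$ so large that this group no longer changes, that $E$ contains $y_0$, the $b_i$ and representatives of all classes in $C$, and that $E$ lies in none of the given subfields.

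We claim that every $\lambda\in\Lambda_E^{\rm loc}$ is trivial on $C^0$. Let $a\in E^\times$ have class in $C^0$, and let $S'$ be the finite set of places with $\lambda_v\neq1$. As $E'$ runs over the number fields between $E$ and $M$, consider the set of places of $E'$ above $S'$ at which $a$ is not a $p$-th power. These finite sets form an inverse system. By Hensel's lemma, an element of the limit would be a place of $M$ at which $a$ is not a $p$-th power. So the set is empty for some $E'$. Since $\lambda\in\Lambda_{E'}^{\rm loc}$, uniqueness gives $\lambda_v(a)=\prod_{v'|v}\lambda_{v'}(a)=1$ for $v\in S'$. Thus $\lambda(a)=1$, as claimed.

Let $\overline C$ be the quotient of $C$ dual to $\Lambda_E$. Extend the members of a basis of $\Lambda_E$ to the ideles, as in the definition of an almost local character. This gives continuous homomorphisms $\theta_v:E_v^\times\to\overline C$, almost all trivial on units, such that $\sum_{v:\,\theta_v\neq0}1/\Nm v<\infty$, and such that the image of $a\in E^\times$ in $\overline C$ is $\sum_v\theta_v(a)$. Choose uniformizers $\varpi_v$, and let $D\leq\overline C$ be generated by the elements which equal $\theta_v(\varpi_v)$ for infinitely many $v$. A character in $\Lambda_E$ which is trivial on $D$ is local. By the claim, the image of $C^0$ in $\overline C$ therefore lies in $D$.

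Put $\ell_0(u)=u_2$ and $\ell_i(u)=u_1-b_iu_2$ for $u=(u_1,u_2)$, and put $e_0=0$ and $u^0=(y_0,1)$. After multiplying the forms and $u^0$ by $p$-th powers of positive integers, we may assume that they are integral. It suffices to find $u$ with $[\ell_i(u)]=e_i$ for $0\leq i\leq r$, such that $y=u_1/u_2$ satisfies the last two requirements.

Let $S_0$ be a finite set of finite places of $E$ containing those below $S$, those with $\Nm v\leq r+1$, those where $\theta_v$ is nontrivial on units, and those dividing some $\ell_i(u^0)$ or the determinant of two of the forms. Let $\cU$ be the class of $u^0$ modulo a high power of the product of the primes in $S_0$. For $u\in\cU$, the quotient $u_1/u_2$ is close to $y_0$ at $S$, and $\sum_{v\in S_0}\theta_v(\ell_i(u))$ is the image of $\ell_i(u^0)$ in $\overline C$.

The image of $e_i-[\ell_i(u^0)]\in C^0$ lies in $D$. So it equals $\sum_{v\in V_i}\theta_v(\varpi_v)$, for suitable pairwise disjoint finite sets $V_0,\ldots,V_r$ of places outside $S_0$. Impose the following conditions on $u\in\cU$:
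\begin{itemize}
\item at $v\in V_i$, the value $\ell_i(u)$ has valuation $1$ and the other $\ell_{i'}(u)$ are units;
\item at every other $v\notin S_0$ with $\theta_v\neq0$, all $\ell_i(u)$ are units.
\end{itemize}
They ensure that $\ell_i(u)$ and $e_i$ have the same image in $\overline C$. Each condition has positive local density, and for those of the second kind this density is at least $1-(r+1)/\Nm v$. So the product of the local densities is positive. Distinct elements of the prime ideal $v$ are at distance $\gg\Nm v^{1/d}$. Hence the number of $u\in\square_X$ for which $\ell_i(u)$ is a nonzero element of $v$ is $O(X^{2d}/\Nm v)$, uniformly in $v$. Since $\sum_{v:\,\theta_v\neq0}1/\Nm v$ converges, the conditions hold on a set of positive lower density.

By orthogonality, the number of $u\in\cU\cap\square_X$ with $[\ell_i(u)]=e_i$ for all $i$ is
$$|C|^{-r-1}\sum_{\lambda_0,\ldots,\lambda_r\in\Lambda}\ \sum_{u\in\cU\cap\square_X}\ \prod_i\lambda_i(\ell_i(u))\lambda_i(e_i)^{-1}.$$
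The terms with all $\lambda_i\in\Lambda_E$ count, up to a positive constant factor, those $u$ for which the equalities hold in $\overline C$. So they contribute $\gg X^{2d}$. The other terms are $o(X^{2d})$ by Lemma \ref{lem:correlation}. Finally, only $o(X^{2d})$ vectors $u\in\square_X$ have $u_1/u_2$ in a proper subfield of $E$.
\end{proof}

\section{The construction}\label{sec:construct}
Let $Q$ be a finite $p$-group of exponent dividing $q$, with an action of $H$, and let $Z$ be clustered. We call $\varphi\in H^1(F,Q)$ a {\it Scholz class on $Z$} if:
\begin{enumerate}
\item[(a)] $\varphi$ is unramified outside the closed points defined by $Z$, and is trivial at $\infty$;
\item[(b)] for each $x\in Z$, its restriction to $G_{F_x}$ is $g_x^{\kappa_x}:\sigma\mapsto g_x^{\kappa_x(\sigma)}$, for some $g_x\in Q$;
\item[(c)] the elements $h(g_x)$, for $h\in H$ and $x\in Z$, generate $Q$.
\end{enumerate}
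Condition (c) can be checked in the Frattini quotient, so it is not affected by conjugating the $g_x$. The image of a Scholz class under an $H$-epimorphism is again a Scholz class. We construct Scholz classes for the groups $P_{m,j}$ by induction on $j$.

\subsection{Twisting}
We begin with the abelian classes by which a lift will be corrected. Let $A$ be a finite $\F_p[H]$-module, and let $a_1,\ldots,a_l$ be an $\F_p$-basis of $A'$.

\begin{lem}\label{lem:twist}
Let $Z$ be clustered and $\cB$ a finite set. For $B\in\cB$ and $x\in Z$, let $\beta(B)_x\in C^0\otimes A'$ be given. Then there are distinct points $y(B,i)\notin Z$, for $B\in\cB$ and $1\leq i\leq l$, which together with $Z$ form a clustered set, and a coloring of $\cB$ with at most $|C|^{l|\Gamma|}$ colors, with the following property. Suppose that $(\nu_B)\in\F_p^\cB$ is supported on one color and that $\sum_B\nu_B=0$. Then there is $\chi\in H^1(F,A)$ such that:
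\begin{enumerate}
\item $\chi$ is trivial at $\infty$, and unramified outside the points $y(B,i)$ with $\nu_B\neq0$;
\item over $F_x$, for $x\in Z$, it equals $\sum_B\nu_B\,\beta(B)_x$;
\item over $F_y$, for $y=y(B,i)$ with $\nu_B\neq0$, it equals $f_y\otimes\nu_Ba_i$.
\end{enumerate}
\end{lem}
\begin{proof}
For a point $y$ of a clustered set and $\gamma\in\Gamma\setminus N$, put $s_\gamma(y)=[y-\gamma y]$. This lies in $C^0$ by Lemma \ref{lem:cluster}(1), and it is the analogue of the spin of a prime ideal \cite{FIMR}. For $\gamma\in N$ put $s_\gamma(y)=0$. Since $[-1]=0$, we have
\begin{equation}\label{eq:sym}
[y'-\gamma y]=\gamma[y-\gamma^{-1}y'],\qquad s_\gamma(y)=\gamma s_{\gamma^{-1}}(y).
\end{equation}

Write $\beta(B)_x=\sum_i\beta_i(B,x)\otimes a_i$. Choose the points one at a time, in any order, keeping the set of all points clustered. We require of $y=y(B,i)$ that, for all $\gamma\in\Gamma$, all $x\in Z$ and all earlier points $y'=y(B',i')$,
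\begin{equation}\label{eq:prescribe}
[y-\gamma x]=\begin{cases}\beta_i(B,x)&\text{if }\gamma=1,\\0&\text{if }\gamma\neq1,\end{cases}
\qquad
[y-\gamma y']=\begin{cases}s_\gamma(y')&\text{if }i'=i,\\0&\text{if }i'\neq i.\end{cases}
\end{equation}
The elements $\gamma x,\gamma y'$ are distinct and the prescribed classes lie in $C^0$. So such a $y$ exists by Lemma \ref{lem:cluster}(2) and Theorem \ref{thm:shifts}, where we avoid the proper subfields of $M$ containing $k$. Color $B$ by the tuple $(s_\gamma(y(B,i)))_{\gamma,i}$.

Given $(\nu_B)$, define
$$\chi=\cores_{M(t)/F}\Big(\sum_{B,i}(t-y(B,i))\otimes\nu_Ba_i\Big).$$
As $\sum_B\nu_B=0$, the class in parentheses vanishes over $M((1/t))$. This gives (1). The restriction of $\chi$ to $M(t)$ is
$$\sum_{B,i}\sum_{\gamma\in\Gamma}(t-\gamma y(B,i))\otimes\nu_B\,\gamma a_i.$$
Evaluating at $t=x$ and using \eqref{eq:sym} and \eqref{eq:prescribe}, we obtain (2).

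Now let $y=y(B,i)$ and $y'=y(B',i')$ be distinct, with $\nu_B,\nu_{B'}\neq0$. Since $B$ and $B'$ have the same color, \eqref{eq:sym} and \eqref{eq:prescribe} show that $[y-\gamma y']$ equals $s_\gamma(y)$ if $i'=i$, and $0$ otherwise, whichever of the two points was chosen first. The group $N$ acts trivially on $A'$. Hence over $F_y$ the class $\chi$ equals
$$f_y\otimes\nu_Ba_i+\Big(\sum_{B'\in\cB}\nu_{B'}\Big)\sum_{\gamma\notin N}s_\gamma(y)\otimes\gamma a_i=f_y\otimes\nu_Ba_i.\qedhere$$
\end{proof}

\subsection{Lifting}

\begin{lem}\label{lem:lift}
Let $2\leq j\leq c$, and assume that $P_{n,j-1}$ has a Scholz class for every $n$. Then for every $n$ there are a clustered set $Z$ and $\psi\in H^1(F,P_{n,j})$ satisfying (a), such that
$$\psi|_{G_{F_x}}=g_x^{\kappa_x}\cdot\alpha_x\qquad(x\in Z),$$
where $\alpha_x\in C^0\otimes A_{n,j}'$ and the elements $g_x\in P_{n,j}$ satisfy (c).
\end{lem}
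\begin{proof}
Let $n'=n|\Omega|$, where $|\Omega|>(p-1)c\dim A_{n,j}$, and put $A=A_{n',j}$. Let $\varphi$ be a Scholz class for $P_{n',j-1}$ on a set $Z$. The obstruction to lifting it to $P_{n',j}$ lies in $H^2(F,A)$. It vanishes over $F_x$ for $x\in Z$, by (b) and because $P_{n',j}$ has exponent dividing $q$. By (a), it has no residue at any other point and vanishes at $\infty$. By \eqref{eq:faddeev} it is constant, and hence zero. Let $\psi$ be a lift.

At a closed point $y$ outside $Z$, the class $\psi$ maps inertia into $A$. As $A$ is central, this restriction is an element of $H^0(k(y),A')$. By \eqref{eq:faddeev}, after multiplying $\psi$ by a class in $H^1(F,A)$ we may assume that it is unramified outside $Z\cup\{\infty\}$. Let $a\in A$ generate the image of inertia at $\infty$. By Lemmas \ref{lem:CW} and \ref{lem:poly}, $\pi_B$ kills $a$ for some nonempty $B\subseteq\Omega$. Replace $\varphi$ and $\psi$ by their images under $\pi_B$. Now $\psi$ is unramified at $\infty$ and $\varphi$ is trivial there. So over $k((1/t))$ the class $\psi$ comes from $H^1(k,A_{n,j})$. Dividing by this constant class, we obtain (a).

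For $x\in Z$, let $g_x\in P_{n,j}$ lift the element given by (b) for $\varphi$. These lifts satisfy (c), since $j\geq2$. Over $F_x$ we have $\psi=g_x^{\kappa_x}\alpha_x$ with
$$\alpha_x\in F_x^\times\otimes A'_{n,j}=(f_x\otimes A'_{n,j})\oplus(C\otimes A'_{n,j}).$$
Changing the lift $g_x$, we may assume that $\alpha_x\in C\otimes A'_{n,j}$. Let $v\in T_M$. By Lemma \ref{lem:local}, the unramified homomorphism $\alpha_x$ is trivial on the kernel of $\kappa_x$ over $M_v((t-x))$. This kernel maps onto $G_{M_v}$, because $\kappa_x$ is totally ramified. Thus $\alpha_x$ vanishes over $M_v$, and so $\alpha_x\in C^0\otimes A'_{n,j}$.
\end{proof}

It remains to remove the defects $\alpha_x$. We choose auxiliary points for many quotients of $\psi$ at once, and let Lemma \ref{lem:ramsey} select the quotient.

\begin{prop}\label{prop:scholz}
For all $m\geq1$ and $1\leq j\leq c$, the group $P_{m,j}$ has a Scholz class.
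\end{prop}
\begin{proof}
For $j=1$, apply Lemma \ref{lem:twist} to $A=P_{m,1}$ and $Z=\emptyset$, with more elements in $\cB$ than there are colors. Take $\nu_B=1$ and $\nu_{B'}=-1$ for two elements of the same color, and let the other coefficients be zero. The class $\chi$ is then a Scholz class on the set of points $y(B,i),y(B',i)$. Here (c) holds because the $a_i$ span $A'$.

Let $j\geq2$, assume the assertion for $j-1$ and all $m$, and fix $m$. Put $A=A_{m,j}$ and $l=\dim A$. Let $\sigma_1,\ldots,\sigma_b$ generate the maximal pro-$p$ quotient of $G_M$. Choose $\Omega$ and $\cB$ as in Lemma \ref{lem:ramsey}, for
$$r=lb\dim R_{m,j},\qquad e=|C|^{l|\Gamma|}.$$
Next let $Z,\psi,g_x,\alpha_x$ be given by Lemma \ref{lem:lift} for $n=m|\Omega|$. By Lemma \ref{lem:poly}, the function
$$\alpha(B)=(\pi_B\alpha_x)_{x\in Z}\in W:=(C^0\otimes A')^Z$$
is polynomial. Apply Lemma \ref{lem:twist} with $\beta(B)=\alpha(B)$, to obtain points $y(B,i)$ and a coloring of $\cB$.

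The class $\psi$ is unramified at $y(B,i)$, and so restricts there to a homomorphism $\psi_{B,i}:G_M\to P_{n,j}$. For $I\subseteq\Omega$ put
$$\tau_B(I)=\big(\pi_I(\psi_{B,i}(\sigma_h))-1\big)_{1\leq i\leq l,\ 1\leq h\leq b}\in R_{m,j}^{\,lb}\cong\F_p^r.$$
By Lemma \ref{lem:poly} this is a polynomial function of $I$. It vanishes exactly when $\pi_I\psi$ is trivial at $y(B,1),\ldots,y(B,l)$.

Let $I$ and $(\nu_B)$ be given by Lemma \ref{lem:ramsey}, and let $\chi$ be the corresponding class of Lemma \ref{lem:twist}. We claim that $\varphi=(\pi_I\psi)\cdot\chi^{-1}$ is a Scholz class on the clustered set
$$Z\cup\{y(B,i):\nu_B\neq0,\ 1\leq i\leq l\}.$$
Condition (a) holds for both factors. At $x\in Z$, the class $\chi$ equals $\sum_B\nu_B\pi_B\alpha_x=\pi_I\alpha_x$, so $\varphi$ equals $\pi_I(g_x)^{\kappa_x}$. At $y=y(B,i)$ with $\nu_B\neq0$, the class $\pi_I\psi$ is trivial, and $\chi=f_y\otimes\nu_Ba_i$ factors through $\kappa_y$. This proves (b). Finally (c) holds since $I\neq\emptyset$, so that $\pi_I$ is onto.
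\end{proof}

\section{Proof of the main theorem and further remarks}\label{sec:proof-main}

\subsection{Proof of part (1) of the main theorem}
The Sylow subgroups of $P$ are $G_k$-stable, and a fiber product of geometrically connected torsors of coprime degrees is geometrically connected. So we may assume that $P$ is a $p$-group. Since $G_k$ is small, \eqref{eq:finite} holds. As $P$ is an $H$-quotient of some $P_{m,c}$, Proposition \ref{prop:scholz} gives a Scholz class $\varphi\in H^1(F,P)$. By (a), it defines a torsor over an open neighborhood of $\infty$, with trivial fiber at $\infty$.

The group $G_{\overline k(t)}$ is normal in $G_F$ and acts trivially on $P$. Hence the image of $\varphi(G_{\overline k(t)})$ in the Frattini quotient of $P$ is an $H$-submodule. It contains the images of the $g_x$, since these generate inertia groups. By (c) we conclude that $\varphi(G_{\overline k(t)})=P$, that is, the torsor is geometrically connected.

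\subsection{Proof of parts (2) and (3) of the main theorem}
Let $G$ be a finite group, $P$ a nilpotent normal subgroup, and $\rho':G_k\to G$ a homomorphism. Let $G_k$ act on $P$ by conjugation through $\rho'$, and let $\varphi$ be a cocycle representing the torsor of part (1). Denote by $\overline\sigma\in G_k$ the image of $\sigma\in G_F$. Then
$$\sigma\mapsto\varphi(\sigma)\rho'(\overline\sigma)$$
is a homomorphism $G_F\to G$. It agrees with $\rho'$ modulo $P$ and maps $G_{\overline k(t)}$ onto $P$. It is unramified at $\infty$, and its specialization there is conjugate to $\rho'$. Taking for $P$ the kernel of an embedding problem and for $\rho'$ a solution, we get (2). Taking $P=G$ and $\rho'$ surjective, we get (3). \qed

\subsection{Number fields}
The absence of an exceptional set of tuples $(\sigma_1,\ldots,\sigma_e)$ has the following consequence.

\begin{cor}\label{cor:nf}
Let $K$ be a number field, $G$ a finite nilpotent group, $\rho:G_K\to G$ a homomorphism, and $e\geq1$. Then there are finite extensions $K_1,\ldots,K_r$ of $K$ in $\overline K$ such that:
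\begin{enumerate}
\item each $\rho|_{G_{K_i}}$ is a specialization of a $K_i$-regular $G$-extension of $K_i(t)$;
\item any $e$ elements of $G_K$ lie together in one of the groups $G_{K_i}$.
\end{enumerate}
\end{cor}
\begin{proof}
For $\sigma\in G_K^e$, apply the preceding argument over the fixed field of $\sigma$. The torsor and the trivialization of its fiber are defined over a finite subextension $K_\sigma/K$. The open sets $G_{K_\sigma}^e$ cover the compact space $G_K^e$, so finitely many of them suffice.
\end{proof}

\begin{rem}
For a $p$-group $P$, smallness was used only through \eqref{eq:finite}. So part (1) holds for $P$ over any algebraic extension $k$ of $\Q$ for which $L$ has finitely many $p$-th power classes. Moreover, all branch points of the torsor constructed have the same residue field $M$.
\end{rem}

\begin{rem}\label{rem:limits}
The assumption that $k$ is algebraic is needed for Theorem \ref{thm:shifts}, whose proof takes place in a number field. Nilpotency is needed because each step of the construction requires $G_F$ to act on the kernel through $G_k$. The auxiliary points then lie on the line over $M$, and the symmetry \eqref{eq:sym} determines the effect of an earlier point on a later one. For a general solvable group they would lie on a curve of higher genus, where we have no substitute for this symmetry.
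\end{rem}

\end{document}
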